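# Outlier eigenvalues of random matrices with generalised correlations of any strength: a martingale approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of a large dynamical system is often decided by eigenvalues that lie outside the bulk spectrum of its interaction matrix. In this letter, we determine these outliers for random matrices with row, column and chain correlations whose strength may depend in any way on the matrix size $N$. We prove that they are asymptotically the zeros of one explicit Gaussian power series. Its leading part reproduces the formula of Baron, Jewell, Ryder and Galla. The remaining terms give the fluctuations of the outliers and a sharp threshold beyond which that formula fails. In particular, row and column correlation coefficients of order $N^{-1/2}$ produce a random cloud of outliers that can destabilise the system. The same method describes the outliers of every real bounded-rank perturbation of an elliptic matrix, with no restriction on its norm.

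---

Whether a system with many interacting components is stable can often be inferred from a few statistics of its interactions [1]. The eigenvalues of a random interaction matrix typically fill an ellipse [2]. Additional structure produces outliers, which may cross the imaginary axis before the bulk does. Locating them is therefore a recurring task in ecology and neuroscience.

Baron, Jewell, Ryder and Galla [3] studied matrices whose elements have mean $\mu/N$, variance $\sigma^2/N$ and correlation $\Gamma$ between transpose pairs. They added correlations $r/N$ within rows, $c/N$ within columns and $\gamma/N$ along chains. For fixed parameters, a path integral calculation gave them a single outlier,

$$\lambda=-1+\mu+\frac{\mu}{2}\Big(1+\frac{\Gamma}{\gamma}\Big)\Big(\sqrt{1+4\gamma\sigma^2/\mu^2}-1\Big),\tag{1}$$

which involves neither $r$ nor $c$. Later work treated dynamically generated correlations [4] and structured matrices [5], and found that chain correlations can create a second outlier [6].

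In the construction used to sample this ensemble, the correlations act as a perturbation of rank two. The mathematical theory of such perturbations is well developed when their norm is bounded. The outliers have been located [7,8], and their fluctuations are known for independent entries [9,10] and for unitarily invariant ensembles [11,12].

However, the norm diverges as soon as $r$ or $c$ grows with $N$. To our knowledge, only particular models have been solved in this situation. One is a large uniform mean [7,8]. Another is the rank-one model of Rajan and Abbott [13], whose outliers Tao identified with the zeros of a Gaussian series, for independent bounded or Gaussian entries [7, Theorem 1.11]. Tao left general large perturbations aside. Related Gaussian series and determinants appear in Refs. [10,14]. A recent mean-field theory of network motifs assumes that strong row and column correlations do not occur together [15].

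The main result of this letter is a description of all outliers that holds uniformly in $\mu$, $r$, $c$ and $\gamma$, for non-Gaussian as well as Gaussian entries. We then extend it to arbitrary perturbations of bounded rank.

Our method is to grow the matrix one row and column at a time while moving the spectral parameter, so that the resolvent is almost a martingale. This is a discrete relative of the method of random characteristics [16]. The approximation that results does not depend on the size of the perturbation. All proofs are given in the Supplemental Material (SM).

We begin with the ensemble. Following the sampling procedure of Ref. [3], we write $a=-1+\sigma A$, with

$$A_{ij}=W_{ij}+\frac{m+\beta_i+\kappa_j}{N},\qquad W=\frac{X}{\sqrt N},\qquad m=\frac{\mu}{\sigma}.\tag{2}$$

The real pairs $(X_{ij},X_{ji})$, $i<j$, are independent and identically distributed (i.i.d.). Their law is symmetric under exchange, with zero means, unit variances and covariance $\Gamma\in(-1,1)$. The diagonal entries are i.i.d., centred and independent of the pairs. These laws are fixed and have a finite moment of some order greater than four. We put $\tau=\mathbb E X_{12}^2X_{21}$.

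The row and column effects are $\beta_i=b\cdot\eta_i$ and $\kappa_i=b'\cdot\eta_i$. Here the $\eta_i\in\mathbb R^2$ are i.i.d. and independent of $X$, with a fixed law of zero mean, identity covariance and finite fourth moments. With $r=|b|^2$, $c=|b'|^2$ and $\gamma=b\cdot b'$, we have for distinct indices

$$\mathrm{Cov}(A_{ij},A_{ik})=\frac{r}{N^2},\quad \mathrm{Cov}(A_{ji},A_{ki})=\frac{c}{N^2},\quad \mathrm{Cov}(A_{ij},A_{ki})=\frac{\gamma}{N^2}.\tag{3}$$

The parameters $m,b,b'$ may depend on $N$ in any way. Negative $r$ and $c$ are treated in SM Section I.

The exterior of the bulk ellipse is parametrised conformally by

$$\lambda(w)=-1+\sigma\,(w^{-1}+\Gamma w),\qquad 0<|w|<1.\tag{4}$$

Throughout, $\varrho<1$ is fixed but arbitrary, and an outlier is an eigenvalue $\lambda(w)$ with $|w|\le\varrho$. Very large eigenvalues correspond to small $w$.

**Theorem 1.** *With probability tending to one, the outliers of the ensemble (2) are given, with multiplicity, by the zeros of an analytic function $F_N$ on $|w|\le\varrho$. On a suitable probability space,*

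$$F_N(w)=1-mw-\gamma w^2-\frac{1}{\sqrt N}\sum_{k\ge1}\zeta_kw^k+\mathcal R_N(w),\tag{5}$$

$$|\mathcal R_N(w)|\le\delta_N\,\frac{|w|}{\sqrt N}\big(1+\sqrt r+\sqrt c+|w|\sqrt{rc}\big),$$

*where $\delta_N\to0$ in probability and $\delta_N$ does not depend on $m,b,b'$. The $\zeta_k$ are real and jointly Gaussian, with $\mathbb E\zeta_k=\tau\delta_{k3}$. For Gaussian $\eta_i$ they are independent, and*

$$\begin{aligned}\mathrm{Var}\,\zeta_1&=1+\Gamma+r+c+2\gamma,\\ \mathrm{Var}\,\zeta_k&=(1+r)(1+c)+(\Gamma+\gamma)^2\,\Gamma^{k-2}\quad(k\ge2).\end{aligned}\tag{6}$$

*For general $\eta_i$ there are only two changes: $\mathrm{Var}\,\zeta_2$ gains the term $\mathbb E\beta^2\kappa^2-rc-2\gamma^2$, and $\mathrm{Cov}(\zeta_1,\zeta_2)=\mathbb E\,\beta\kappa(\beta+\kappa)$.*

The random part of Eq. (5) has size

$$\Lambda=\sqrt{(1+r)(1+c)/N}.$$

Comparing it with the quadratic part gives a sharp threshold.

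**Corollary.** *Let $\mathcal N_\varrho$ be the number of outliers. If $\Lambda/(1+|m|+|\gamma|)\to0$, then $\mathbb P(\mathcal N_\varrho\le2)\to1$. If this ratio stays bounded away from zero, then $\lim_{\varrho\to1}\liminf_{N}\mathbb P(\mathcal N_\varrho\ge n)=1$ for every $n$.*

We now describe three regimes. For simplicity we take Gaussian $\eta_i$ and a stable bulk, $\sigma(1+\Gamma)<1$. The noise $X$ remains general.

*(i) Weak correlations.* Let $m,\gamma$ be fixed and $\Lambda\to0$. The limiting outliers are the points $-1+\sigma(\theta+\Gamma/\theta)$ with

$$\theta^2=m\theta+\gamma,\qquad|\theta|>1.$$

When the roots are real, the one of larger modulus gives Eq. (1). The condition $|\mu|\le\sigma(1-\gamma)$ stated in Ref. [3] for the absence of outliers must be supplemented by $\gamma\ge-1$. For bounded $r,c$, these limits also follow from Ref. [8].

Theorem 1 gives the fluctuations as well. The outlier belonging to a simple real root is asymptotically Gaussian, with variance

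$$\frac{\sigma^2}{N}\,\frac{(\theta-\Gamma/\theta)^2}{m^2+4\gamma}\left[1+\Gamma+r+c+2\gamma+\frac{(1+r)(1+c)}{\theta^2-1}+\frac{(\Gamma+\gamma)^2}{\theta^2-\Gamma}\right].\tag{7}$$

Its centre is shifted by $\sigma\tau(\theta^2-\Gamma)/[\sqrt N\theta^3(2\theta-m)]$. A similar third-moment shift is known for Wigner matrices [17].

*(ii) Critical correlations.* Let $m,\gamma$ be fixed, $r,c=o(N)$ and $\Lambda\to\Lambda_0\in(0,\infty)$. For example, both correlation coefficients may be $\Lambda_0/\sqrt N$. The outliers converge in law to the images under Eq. (4) of the zeros of

$$1-mw-\gamma w^2-\Lambda_0\sum_{k\ge2}g_kw^k,\tag{8}$$

where the $g_k$ are independent standard normal variables. This function has infinitely many zeros in the unit disc. If $w_0\in(0,1)$ solves $\lambda(w_0)=0$ and $\Phi$ is the normal distribution function, then

$$\liminf_{N}\mathbb P(\text{unstable})\ \ge\ \Phi\!\left(-\frac{(1-mw_0-\gamma w_0^2)\sqrt{1-w_0^2}}{\Lambda_0w_0^2}\right)>0.\tag{9}$$

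Row and column correlations that vanish as $N\to\infty$ can thus destabilise a system that Eq. (1) would classify as stable.

*(iii) Correlations of order one.* Let $(r,c,\gamma)=N(r_0,c_0,\gamma_0)$, with $r_0c_0>0$ and $\mu$ fixed. For $\gamma_0>0$ the system is unstable with probability tending to one. For $\gamma_0<0$ there is exactly one conjugate pair of outliers, and

$$\mathbb P(\text{stable})\to\Phi\!\left(\frac{2-\mu}{\sigma\sqrt{r_0+c_0+2\gamma_0}}\right),\tag{10}$$

provided the denominator is non-zero. For $\gamma_0=0$, two outliers have size $N^{1/4}$ and the others are given by the zeros of $\sum_{k\ge0}g_kw^k$. The probability of instability is then asymptotically at least $1/2$, for every $\sigma>0$. The scales $N^{1/2}$ and $N^{1/4}$ were noted for the low-rank part alone in Ref. [15].

We next turn to general perturbations. Let $A=W+VPV^T$, where $V$ is a real $N\times q$ matrix with orthonormal columns, $P$ is any real $q\times q$ matrix, and $q$ is fixed. Both matrices are deterministic and may depend on $N$. Every real perturbation of bounded rank has this form. We call $V$ *delocalised* if its largest entry in modulus tends to zero.

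With $e=N^{-1/2}(1,\dots,1)^T$, define

$$\mathcal Y(w)=\tau w^3\,V^Tee^TV+\sum_{k\ge1}w^kG_k.\tag{11}$$

The $G_k$ are independent centred real Gaussian $q\times q$ matrices with

$$\mathbb E\,(G_k)_{ij}(G_k)_{i'j'}=\delta_{ii'}\delta_{jj'}+\Gamma^k\delta_{ij'}\delta_{ji'}.\tag{12}$$

If $V$ is not delocalised, we replace $(G_1,G_2)$ by a pair that is independent of the other $G_k$ and distributed as $\sqrt N\,(V^TWV,\;V^T(W^2-\Gamma)V)$. Finally, put

$$\mathcal F_N(w)=\det\!\big[1-wP-N^{-1/2}wP\,\mathcal Y(w)\big].\tag{13}$$

**Theorem 2.** *There is a coupling of $W$ and $\mathcal Y$, not depending on $P$, with the following property. Let $w_N\in\mathbb C$ and $\epsilon_N>0$ be deterministic, with $|w_N|+\epsilon_N\le\varrho$. If $V$ is not delocalised, assume also that $\liminf(|w_N|+\epsilon_N)>0$. Then for every sequence $P$ and every continuous $\phi$ with compact support in the open unit disc,*

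$$\sum_{w:\ \lambda(w)\text{ is an outlier}}\phi\Big(\frac{w-w_N}{\epsilon_N}\Big)-\sum_{w:\ \mathcal F_N(w)=0}\phi\Big(\frac{w-w_N}{\epsilon_N}\Big)\longrightarrow0$$

*in probability.*

No bound on $P$ is needed. Since the window may shrink at any rate, the theorem describes fluctuations as well as positions.

As an application, consider correlations of any order generated by latent traits,

$$A_{ij}=N^{-1/2}\big[X_{ij}+K(\eta_i,\eta_j)\big],\qquad K(x,y)=f(x)^Th(y).\tag{14}$$

The $\eta_i$ are now arbitrary i.i.d. labels independent of $X$. Each of $f$ and $h$ consists of $q$ fixed, linearly independent real functions in $L^4$. Regard $K$ as an integral operator and set

$$d=\operatorname{rank}K-\operatorname{rank}K^2.$$

This is the dimension of the kernel of $J=\mathbb E\,h(\eta)f(\eta)^T$. Choose $q\times d$ matrices $L,R$ with $L^TJ=0$ and $JR=0$, such that $h_0=L^Th$ and $f_0=R^Tf$ are orthonormal systems.

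**Theorem 3.** *On compact subsets of the exterior of the ellipse, the eigenvalues of $-1+\sigma A$ for the ensemble (14) converge in law to the points $\lambda(w)$ with*

$$\det\Big[L^TR-\tau w^4\,\mathbb Eh_0\,\mathbb Ef_0^T-\sum_{k\ge0}w^{k+1}H_k\Big]=0.\tag{15}$$

*The $H_k$ are independent centred Gaussian $d\times d$ matrices. The entries of $H_0$ have the covariances of $h_0(\eta)f_0(\eta)^T$, and all other entries are i.i.d. standard normal. The limit set is empty if $d=0$ and almost surely infinite if $d\ge1$.*

Tao's series is the case $\Gamma=0$ with $K(x,y)$ a centred function of $y$.

To conclude, Eq. (1) is the leading term of a random equation that governs the outliers at every strength of correlation. Row and column correlations first enter through the fluctuations, and beyond a sharp threshold they change the number of outliers and the probability of stability. Our results concern eigenvalues at a fixed distance from the ellipse and noise with identical statistics across the matrix. The immediate neighbourhood of the edge and noise with a variance profile are not covered.

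---

# Supplemental Material

## I. Scope of the ensemble

### A. Negative row and column correlations

In any ensemble with the fixed correlations of Ref. [3], the row sum and column sum of $A$ at one site have limiting covariance matrix

$$\begin{pmatrix}1+r&\Gamma+\gamma\\ \Gamma+\gamma&1+c\end{pmatrix}.$$

This matrix must be positive semi-definite, whereas Eq. (2) reaches only $r,c\ge0$ and $\gamma^2\le rc$.

To cover the whole range, let $\Pi=1-ee^T$, replace $W$ by $\Pi W\Pi$ in Eq. (2), and give $(\beta_i,\kappa_i)$ the covariance matrix above. To leading order, the projections contribute $-1/N^2$, $-1/N^2$ and $-\Gamma/N^2$ to the three covariances, so Eq. (3) is recovered. Section III A treats this centred ensemble too.

### B. Why a structural assumption is needed

Pairwise correlations alone do not determine the outliers. Add $\theta s_is_j/N$ to $W_{ij}$, with independent uniform signs $s_i$ and fixed $\theta>1$. The covariances in Eq. (3) are unchanged, and the variance and transpose covariance change by $O(N^{-2})$. Nevertheless, an outlier appears at $\lambda(1/\theta)$, by Theorem 2.

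## II. Fluctuations of the resolvent

Define

$$T(w)=(1+\Gamma w^2-wW)^{-1},\qquad Y_N(w)=\sqrt N\,V^T[T(w)-1]V.$$

Convergence of functions always means uniform convergence on $|w|\le\varrho$. We set $Y_N=0$ on the exceptional event $\chi_N=0$ defined below.

**Proposition 1.** *Let $V$ be a deterministic delocalised real $N\times q$ matrix with $V^TV\to\Sigma$ and $V^Te\to\bar e$. Then $Y_N$ converges in law to $\tau w^3\bar e\bar e^T+\sum_{k\ge1}w^kG_k$. The $G_k$ are independent and Gaussian as in Eq. (12), with $\delta$ replaced by $\Sigma$.*

Suppose instead that $V$ is determined by data independent of $W$, and that the hypotheses hold in probability with deterministic limits. Conditioning then gives the same limit, asymptotically independent of those data.

Sections A to D prove the proposition.

### A. Growing the matrix

We use the following result of O'Rourke and Renfrew [8, Theorem 2.10 and the proof of Corollary 2.11], which requires only four moments. Let $X^{(n)}$ be the $n\times n$ corner of the infinite array. For each $\delta>0$ there is a constant $C$ such that, almost surely for all large $n$,

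$$\|n^{-1/2}X^{(n)}\|\le C,\qquad \|(z-n^{-1/2}X^{(n)})^{-1}\|\le C$$

for all $z$ at distance at least $\delta$ from the filled ellipse with semi-axes $1\pm\Gamma$.

For $n\le N$, put

$$t_n=n/N,\qquad W_n=N^{-1/2}X^{(n)},\qquad T_n=(1+\Gamma t_nw^2-wW_n)^{-1}.$$

Fix $\varrho'\in(\varrho,1)$. Let $\chi_n$ be the indicator of the event that $\|W_k\|\le C_0$ and $\|T_k(w)\|\le C_0$ for all $k\le n$ and $|w|\le\varrho'$.

For a large enough constant $C_0\ge1$, we have $\mathbb P(\chi_N=1)\to1$. Indeed, $T_n(w)$ is the function $T$ for dimension $n$, evaluated at $w\sqrt{t_n}$. The quoted result bounds it for large $n$, with the Neumann series covering small arguments. For the finitely many remaining $n$, the argument $w\sqrt{t_n}$ tends to zero.

Let $x=(W_{jn})_{j<n}$ and $y=(W_{nj})_{j<n}$ be the new column and row. When $\chi_{n-1}=1$,

$$S:=\big(T_{n-1}^{-1}+\Gamma w^2/N\big)^{-1}=T_{n-1}-\frac{\Gamma w^2}{N}S^2+O(N^{-2})\tag{S1}$$

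in operator norm. Block inversion gives

$$T_n=\begin{pmatrix}S&0\\0&0\end{pmatrix}+\frac1D\begin{pmatrix}wSx\\1\end{pmatrix}\begin{pmatrix}wy^TS&1\end{pmatrix},\tag{S2}$$

where

$$D=1-\varepsilon,\qquad \varepsilon=wW_{nn}+w^2(y^TSx-\Gamma t_n).$$

Choose $p\in(2,4]$ such that the entries have $2p$ moments. When $\chi_n=1$, the number $D^{-1}=(T_n)_{nn}$ is bounded. Therefore

$$|D^{-1}-1|\le C|\varepsilon|,\qquad |D^{-1}-1-\varepsilon|\le C\min(|\varepsilon|,|\varepsilon|^2)\le C|\varepsilon|^{p/2}.\tag{S3}$$

We use the following conventions.

- A bar denotes expectation given $W_{n-1}$, and $\xi^\circ=\xi-\bar\xi$. The corresponding conditional norms are $\|\cdot\|_p$.
- A quantity $\xi$ at step $n$ is $O_1(\delta)$ if $\mathbb E\chi_n|\xi|\le C\delta$, uniformly in $n$ and $w$.
- Martingale differences at step $n$ carry an implicit factor $\chi_{n-1}$.

Since $\chi_n$ is non-increasing, $O_1$ errors can be summed over steps.

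For a vector $u$ and a matrix $M$ determined by $W_{n-1}$, Burkholder's inequality (applied twice for quadratic forms) gives

$$\|u^Tx\|_{2p}\le C|u|N^{-1/2},\qquad \|(y^TMx)^\circ\|_p\le C\|M\|N^{-1/2}.\tag{S4}$$

The same bounds hold with $y$ in place of $x$. Writing $\Delta_n=\operatorname{Tr}T_n-n$, we obtain on $\chi_{n-1}=1$

$$\|\varepsilon^\circ\|_p\le CN^{-1/2},\qquad |\bar\varepsilon|\le C(1+|\Delta_{n-1}|)/N\le C'.$$

### B. Size of the fluctuations

Let $v_n^T$ be row $n$ of $V$, and let $V_n$ consist of the first $n$ rows. Define

$$\Sigma_n=V_n^TV_n,\qquad Q_n=V_n^T(T_n-1)V_n,\qquad \omega_n=|v_n|^2+1/N.$$

In this section and the next we assume only that $\|V\|$ is bounded, so that $\sum_n\omega_n\le C$.

**Lemma 1.** *For $|w|\le\varrho'$, we have $\bar\varepsilon=O_1(N^{-1})$ and $Q_n=O_1(N^{-1/2})$.*

*Proof.* Let $\xi=w^2y^TS^2x$. By Eq. (S1), $\operatorname{Tr}(S-T_{n-1})=-\bar\xi+O(1/N)$. Taking the trace of Eq. (S2) and using Eq. (S3),

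$$\Delta_n-\Delta_{n-1}=\xi^\circ+(1+\bar\xi)\varepsilon^\circ+O\big(N^{-1}+|\bar\varepsilon|+|\varepsilon^\circ|^2+|\xi^\circ|^2\big).$$

The first two terms are martingale differences of variance $O(1/N)$. Hence

$$\mathbb E\chi_n|\Delta_n|\le C+\frac CN\sum_{k<n}\mathbb E\chi_k|\Delta_k|.$$

Gronwall's inequality gives $\Delta_n=O_1(1)$, which proves the first claim.

Next, put

$$\alpha=V_{n-1}^TSx,\quad \psi=V_{n-1}^TS^Ty,\quad \hat\alpha=v_n+w\alpha,\quad\hat\psi=v_n+w\psi.$$

The conditional mean of $w^2\alpha\psi^T$ is $\Gamma w^2V_{n-1}^TS^2V_{n-1}/N$. This cancels the correction in Eq. (S1), so

$$Q_n-Q_{n-1}=M_n+(D^{-1}-1)\hat\alpha\hat\psi^T+O(N^{-2}),\tag{S5}$$

where

$$M_n=w(\alpha v_n^T+v_n\psi^T)+w^2(\alpha\psi^T)^\circ$$

is a martingale difference. By Eq. (S4),

$$\|\hat\alpha\|_{2p}+\|\hat\psi\|_{2p}\le C\omega_n^{1/2},\qquad \|M_n\|_p\le C(\omega_n/N)^{1/2}.\tag{S6}$$

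The martingale therefore has variance $O(1/N)$, and the second term of Eq. (S5) is $O_1(N^{-1/2}\omega_n)$. Summing over steps proves the second claim. ∎

Cauchy's formula on $|w|=\varrho'$ now bounds the expected suprema of $Y_N$ and its derivative on $|w|\le\varrho$. Hence $Y_N$ is tight. By analyticity, it remains to find its joint limit law at finitely many small real points.

From now on, $w$ and $w'$ are real with modulus at most $\min(\varrho,1/(4C_0))$. We write $s=ww'$, and a prime denotes evaluation at $w'$.

### C. Products of two resolvents

**Lemma 2.** *We have*

$$V_n^TT_nT_n'^TV_n=\frac{\Sigma_n}{1-st_n}+O_1(N^{-1/2}),\tag{S7}$$

$$V_n^TT_nT_n'V_n=\frac{\Sigma_n}{1-\Gamma st_n}+O_1(N^{-1/2}),\tag{S8}$$

$$\sum_{j\le n}|V_n^TT_ne_j|^4=O_1\Big(\sum_{j\le N}\omega_j^2\Big),\tag{S9}$$

*where the $e_j$ are coordinate vectors. The same estimates hold with $W$ replaced by $W^T$.*

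*Proof.* Equation (S8) follows from the identity

$$wT_n-w'T_n'=(w-w')(1-\Gamma st_n)T_nT_n'.$$

Lemma 1 and Cauchy's formula bound the divided difference of $wQ_n(w)$, including at $w=w'$.

For Eq. (S9), apply block inversion with $j$ as the last index. This gives $V_n^TT_ne_j=(T_n)_{jj}(v_j+w\alpha_j)$. Here $\alpha_j$ is linear in column $j$ of $W_n$, with coefficients built from the inverse of a principal minor of $T_n^{-1}$. That minor is independent of the column. Its inverse has norm at most $2$ when $\chi_n=1$, because $w$ is small. We bound $\chi_n$ by the indicator of this norm bound and apply Eq. (S4). Thus $\mathbb E\chi_n|V_n^TT_ne_j|^4\le C\omega_j^2$.

For Eq. (S7), call the left side $B_n$, and put $H=SS'^T$ and $h_n=N^{-1}\operatorname{Tr}T_nT_n'^T$. Equation (S2) gives

$$B_n=V_{n-1}^THV_{n-1}+\frac wD\,\hat\alpha\,y^THV_{n-1}+\frac{w'}{D'}V_{n-1}^THy\,\hat\alpha'^T+\frac{1+s\,y^THy}{DD'}\,\hat\alpha\hat\alpha'^T.$$

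Replacing $D,D'$ by $1$ and $y^THy$ by $h_{n-1}$ costs $O_1(N^{-1/2}\omega_n)$. What remains differs from its conditional mean by a martingale difference of variance $O(\omega_n/N)$.

The means of the two middle terms add up to

$$\frac\Gamma N\,V_{n-1}^T\big(w^2SH+w'^2HS'^T\big)V_{n-1}.$$

By Eq. (S1), this cancels $V_{n-1}^THV_{n-1}-B_{n-1}$ up to $O(N^{-2})$. Consequently,

$$B_n=\sum_{k\le n}(1+sh_{k-1})\Big(v_kv_k^T+\frac sNB_{k-1}\Big)+O_1(N^{-1/2}).\tag{S10}$$

Taking $V=e_j$ and averaging over $j\le N$ gives

$$h_n=\frac1N\sum_{k\le n}(1+sh_{k-1})^2+O_1(N^{-1/2}).$$

The sequences $t_n/(1-st_n)$ and $\Sigma_n/(1-st_n)$ solve these two recursions up to $O(1/N)$. All quantities are bounded when $\chi_n=1$. Gronwall's inequality, applied first to $h_n$ and then to $B_n$, proves Eq. (S7).

Finally, $W^T$ has the same law and the same indicators $\chi_n$ as $W$. ∎

### D. The Gaussian limit

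We now use delocalisation, in the form $\max_n\omega_n\to0$.

*The drift.* Consider the sum over $n$ of $(D^{-1}-1)\hat\alpha\hat\psi^T$. By Eqs. (S3) and (S6) and Lemma 1, replacing $D^{-1}-1$ by $\varepsilon^\circ$ costs $O_1(N^{-1}+N^{-p/4})$.

Hölder's inequality gives $\|\varepsilon^\circ\hat\alpha\hat\psi^T\|_{p/2}\le CN^{-1/2}\omega_n$. By the von Bahr–Esseen inequality for martingales, replacing each term by its conditional mean costs at most

$$CN^{-1/2}\Big(\sum_n\omega_n^{p/2}\Big)^{2/p}$$

in $L^{p/2}$. Both errors are $o(N^{-1/2})$.

The conditional mean of $\varepsilon^\circ\alpha\psi^T$ is $O(N^{-2})$. Indeed, each entry is a covariance of two bilinear forms in $(y,x)$ with bounded matrices, one of which has rank one.

For the other terms, let $\mathbf d=(S_{jj})_j$. Only triples with equal indices contribute to third moments, so

$$\overline{\varepsilon^\circ\alpha}=\tau w^2N^{-3/2}V_{n-1}^TS\,\mathbf d,\qquad \overline{\varepsilon^\circ\psi}=\tau w^2N^{-3/2}V_{n-1}^TS^T\mathbf d.$$

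Let $\mathbf 1$ be the vector of ones. Lemma 1 for $V=e_j$ gives $|\mathbf d-\mathbf 1|^2=O_1(N^{1/2})$. Lemma 1 for the matrix $[V,e]$ gives $V_{n-1}^T(S-1)\mathbf 1=O_1(1)$, and likewise for $S^T$. Both means therefore equal

$$\tau w^2N^{-3/2}\big[V_{n-1}^T\mathbf 1+O_1(N^{1/4})\big].$$

Since $\sum_n|v_n|\le C\sqrt N$, the total drift multiplied by $\sqrt N$ is, up to an error that vanishes in probability,

$$\frac{\tau w^3}{N}\sum_{j\ne n}v_jv_n^T\ \longrightarrow\ \tau w^3\bar e\bar e^T.$$

*The martingale.* Equation (S6) gives Lyapunov's condition,

$$\sum_n\mathbb E|\sqrt NM_n|^p\le C\sum_n\omega_n^{p/2}\to0.$$

The conditional covariance of $M_n$ and $M_n'$ consists of Gaussian pairings and of third and fourth cumulants of $\alpha,\psi,\alpha',\psi'$.

Let $\ell_j$ be the largest norm of column $j$ in $V_{n-1}^TS$, $V_{n-1}^TS^T$ and their primed versions. A cumulant of order $k$ is at most $CN^{-k/2}\sum_j\ell_j^k$, and $\sum_j\ell_j^2\le C$. After multiplication by $N$, the cumulants contribute at step $n$ at most

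$$C\big(|v_n|N^{-1/2}+N^{-1}\big)\Big(\sum_j\ell_j^4\Big)^{1/2}.$$

By Eq. (S9), the sum over $n$ tends to zero in mean.

The pairings are given by Lemma 2, because

$$N\,\overline{\alpha\alpha'^T}=V_{n-1}^TSS'^TV_{n-1},\qquad N\,\overline{\alpha\psi'^T}=\Gamma\,V_{n-1}^TSS'V_{n-1},$$

and the other two follow by transposing $W$. Write $B=\Sigma_{n-1}/(1-st_{n-1})$ and $U=v_nv_n^T$. The pairings $\alpha\alpha'$ and $\psi\psi'$ contribute

$$s\,(B_{ik}U_{jl}+U_{ik}B_{jl})+\frac{s^2}{N}B_{ik}B_{jl}+O_1(N^{-1/2}\omega_n)$$

to $N\,\overline{(M_n)_{ij}(M'_n)_{kl}}$. Up to $O(\omega_n^2)$, the main term is the increment at step $n$ of

$$\frac{s\,(\Sigma_n)_{ik}(\Sigma_n)_{jl}}{1-st_n}.$$

The pairings $\alpha\psi'$ and $\psi\alpha'$ give the same expression with $s\to\Gamma s$ and $k\leftrightarrow l$. The sum over $n$ telescopes and converges in probability to

$$\frac{s}{1-s}\Sigma_{ik}\Sigma_{jl}+\frac{\Gamma s}{1-\Gamma s}\Sigma_{il}\Sigma_{jk}.$$

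This is the covariance of $\sum_kw^kG_k$. The martingale central limit theorem [18, Corollary 3.1] completes the proof of Proposition 1. ∎

### E. Localised directions

**Proposition 2.** *For any deterministic $V$ with $q$ orthonormal columns, $Y_N$ and the function $\mathcal Y$ of Eq. (11) can be coupled so that $\sup_{|w|\le\varrho}|Y_N-\mathcal Y|/|w|\to0$ in probability.*

*Proof.* Both functions vanish at zero. By the maximum principle and Strassen's coupling theorem, it suffices to show that the Prokhorov distance between their laws tends to zero. We may pass to subsequences. Proposition 1 then settles the delocalised case.

In general, the coefficients of $w$ and $w^2$ in $Y_N$ are $\sqrt NV^TWV$ and $\sqrt NV^T(W^2-\Gamma)V$. We must show that the higher coefficients have the stated limit, independently of these two.

The law of $W$ is invariant under relabelling, so we may order the rows of $V$ by decreasing norm and assume that each row converges. Given $\delta>0$, choose a fixed $n_0$ and a slowly diverging $n_1$ such that the rows $n_0<n\le n_1$ have total squared norm at most $\delta^2$. All later rows have squared norm at most $q/n_1$.

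Setting the middle rows to zero changes $Y_N$ by $O_1(\delta)$, by Lemma 1 and bilinearity. It changes $V^TV$ and $V^Te$ by $O(\delta)$. Since $\delta$ is arbitrary, it suffices to treat matrices $V$ made of $n_0$ rows $U_0$ and a delocalised remainder $U_1$, with convergent Gram matrices and convergent $V^Te$.

Write $W=\begin{pmatrix}W_{00}&y^T\\x&\widetilde W\end{pmatrix}$ accordingly, and put $\widetilde S=(1+\Gamma w^2-w\widetilde W)^{-1}$. Then

$$V^TTV=U_1^T\widetilde SU_1+(U_0^T+wU_1^T\widetilde Sx)\,\widetilde D^{-1}(U_0+wy^T\widetilde SU_1),$$

where $\widetilde D=1+\Gamma w^2-wW_{00}-w^2y^T\widetilde Sx$.

The matrix $[U_1,x,y]$ is delocalised in probability and independent of $\widetilde W$. Moreover, $x^Tx\to1$, $y^Ty\to1$ and $y^Tx\to\Gamma$, while $x,y$ are asymptotically orthogonal to $U_1$ and to the uniform vector. Proposition 1 applies to $\widetilde S$, since changing the normalisation from $N$ to $N-n_0$ alters it by $O(1/N)$.

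Expanding $\widetilde D^{-1}$ around $1$, we find

$$Y_N=(U_1+wyU_0)^T\sqrt N(\widetilde S-1)(U_1+wxU_0)+wC_1+w^2C_2+o(1)$$

in probability. The matrices $C_1,C_2$ are tight and depend only on $W_{00},x,y$.

Let $\widetilde G_k$ denote the Gaussian bilinear forms supplied by Proposition 1. Their mean term survives only between $U_1$ and $U_1$, where it gives the $\tau$ term of Eq. (11). For $k\ge3$, the centred limiting coefficient of $w^k$ is

$$U_1^T\widetilde G_kU_1+\big[(yU_0)^T\widetilde G_{k-1}U_1+U_1^T\widetilde G_{k-1}xU_0\big]+(yU_0)^T\widetilde G_{k-2}xU_0.$$

For a given $\widetilde G_k$, the three kinds of block that occur here are independent, by the orthogonality above. Different coefficients are therefore independent, also of those with $k=1,2$.

In the transposed pairings, each factor $y^Tx\to\Gamma$ restores one missing power of $\Gamma$. The covariances thus add up to Eq. (12) with Gram matrix $U_0^TU_0+U_1^TU_1=V^TV$. ∎

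## III. Calculation of the outliers

As in Refs. [7,8], we use Sylvester's determinant identity. For a perturbation $VPV^T$ and $\chi_N=1$,

$$\det(1+\Gamma w^2-wA)=\det(T^{-1})\,\det(1-wP\,V^TTV).\tag{S11}$$

The first factor has no zeros in $|w|\le\varrho$, and the map (4) is conformal. The zeros of the second factor are therefore exactly the outliers, with multiplicity.

### A. Generalised correlations: proof of Theorem 1

Put $u=\Pi\beta/\sqrt N$, $v=\Pi\kappa/\sqrt N$ and $m_0=m+N^{-1}\sum_i(\beta_i+\kappa_i)$. Then

$$A=W+m_0ee^T+ue^T+ev^T.$$

Write $Q_{vu}=v^T(T-1)u$, and similarly for other pairs of vectors. The perturbation factorises as $[e,u][m_0e+v,\,e]^T$, so Sylvester's identity gives a $2\times2$ determinant. We divide it by $1+Q_{ee}$, which has no zeros with probability tending to one. The result is

$$F_N=\frac{(1-wQ_{ve})(1-wQ_{eu})}{1+Q_{ee}}-m_0w-w^2(u\cdot v+Q_{vu}).\tag{S12}$$

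Apply Proposition 1 to $V=[e,\ \Pi\eta/\sqrt N]$, where $\eta$ is the $N\times2$ matrix with rows $\eta_i^T$. Here $\Sigma=1$ and $\bar e=(1,0,0)^T$. The empirical mean and covariance of the $\eta_i$ obey the ordinary central limit theorem, and their fluctuations are asymptotically independent of $Y_N$.

None of these objects depends on $m,b,b'$. We can therefore couple them to their Gaussian limits with a single error $\delta_N\to0$.

The terms of Eq. (S12) of second or higher order in $Q$ are bounded by a tight, parameter-independent multiple of

$$N^{-1}|w|^2(1+|w|\sqrt r)(1+|w|\sqrt c).$$

These terms and the coupling errors satisfy the stated bound on $\mathcal R_N$. The linear terms give Eq. (5), with

$$\zeta_k=(G_k)_{ee}+\big[(G_{k-1})_{ve}+(G_{k-1})_{eu}\big]+(G_{k-2})_{vu}+\tau\delta_{k3}+\nu_1\delta_{k1}+\nu_2\delta_{k2}.$$

Here $G_k=0$ for $k\le0$. The pair $(\nu_1,\nu_2)$ is centred Gaussian, independent of the $G_k$, with the covariance matrix of $(\beta+\kappa,\beta\kappa)$.

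Since $u,v\perp e$, the variables

$$(G_k)_{ee},\qquad (G_k)_{ve}+(G_k)_{eu},\qquad (G_k)_{vu}$$

are independent. Their variances are $1+\Gamma^k$, $r+c+2\gamma\Gamma^k$ and $rc+\gamma^2\Gamma^k$. Adding the contributions gives Eq. (6) and its two non-Gaussian modifications. ∎

For the centred ensemble of Section I A, the inverse of the compression of $T^{-1}$ to $e^\perp$ is $T-Tee^TT/(e^TTe)$. Taking a Schur complement replaces Eq. (S12) by

$$F_N=1+\Gamma w^2-m_0w-w^2\Big(u\cdot v+Q_{vu}-\frac{Q_{ve}Q_{eu}}{1+Q_{ee}}\Big).$$

Equation (5) follows as before, with $1+r,1+c$ in place of $r,c$ in the error bound. Now $\zeta_1=\nu_1$, $\zeta_2=\nu_2$, and $\zeta_k=(G_{k-2})_{vu}$ for $k\ge3$. The latter are centred and have the variances in Eq. (6).

### B. Perturbations of arbitrary norm: proof of Theorem 2

Use the coupling of Proposition 2. The second factor in Eq. (S11) and the function $\mathcal F_N$ are obtained by substituting $Z=Y_N/w$ and $Z=\mathcal Y/w$ into

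$$\det\big(1-wP-N^{-1/2}w^2PZ\big)=\sum_{|I|=|I'|}c_{II'}(w)\det Z_{II'}.$$

This expansion in minors, including the empty one, follows from the Cauchy–Binet formula. The $c_{II'}$ are deterministic polynomials of degree at most $2q$. They are not all zero, since $c_{\emptyset\emptyset}(0)=1$.

Substitute $w=w_N+\epsilon_Ny$, and divide by the largest modulus of a coefficient of the resulting polynomials in $y$. Every subsequence has a further subsequence along which:

- the normalised polynomials converge to polynomials $c^*_{II'}(y)$, not all zero;
- $w_N\to w_*$ and $\epsilon_N\to\epsilon_*$;
- $Y_N/w$ and $\mathcal Y/w$ converge jointly in law to the same function $Z_*$.

Both normalised determinants then converge jointly to

$$F_*(y)=\sum c^*_{II'}(y)\det Z_*(w_*+\epsilon_*y)_{II'}.$$

We claim that almost surely $F_*\not\equiv0$. Choose $y_0$ in the unit disc with some $c^*_{II'}(y_0)\ne0$. Distinct minors have no monomial in common, so $\sum c^*_{II'}(y_0)\det Z_{II'}$ is a non-zero polynomial in $Z$.

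Since $|\Gamma|<1$, each Gaussian $G_k$ has a density on $\mathbb R^{q\times q}$. If $V$ is delocalised, $Z_*(w)$ is $G_1$ plus an independent matrix. Otherwise we may choose $y_0$ so that $w=w_*+\epsilon_*y_0\ne0$, and $Z_*(w)$ is $w^2G_3$ plus an independent matrix. In both cases $F_*(y_0)\neq0$ almost surely.

By Hurwitz's theorem, the sum of $\phi$ over the zeros of an analytic function is continuous at every function that is not identically zero. The two sums in the theorem therefore converge jointly to the same limit, and their difference tends to zero. ∎

### C. The number of outliers

**Lemma 3.** *Let*

$$F(w)=\det\Big[M(w)+\sum_{k\ge k_0}\sigma_kw^kH_k\Big],$$

*where the $H_k$ are independent $d\times d$ matrices of i.i.d. standard normal variables and $d\ge1$. Suppose that the $|\sigma_k|$ are bounded away from zero and infinity, and that $M$ is analytic in the unit disc and independent of the $H_k$. Then almost surely $F\not\equiv0$ and $F$ has infinitely many zeros in the disc.*

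*Proof.* Let $|w|=t$ and $s_t^2=\sum_k\sigma_k^2t^{2k}$. The modulus of the determinant is the product of the distances from each row to the span of the earlier rows.

Each distance is at least the modulus of the inner product of the row with a unit normal to that span. Given $M$ and the earlier rows, this inner product is Gaussian, and its real or imaginary part has variance at least $s_t^2/2$. Hence $F(w)\ne0$ almost surely, and

$$\mathbb E\big[\log(s_t^d/|F(w)|)\big]_+\le C.$$

Since $s_t\to\infty$ as $t\to1$, the mean of $\log|F|$ on the circle $|w|=t$ tends to infinity in probability. By Jensen's formula, this mean stays bounded on the event that $F$ has finitely many zeros. That event therefore has probability zero. ∎

*Proof of the corollary.* In the first case, Theorem 1 shows that every subsequential limit of $F_N/(1+|m|+|\gamma|)$ is a non-zero polynomial of degree at most two. Hurwitz's theorem on a slightly larger disc gives the claim.

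In the second case, note that $(\Gamma+\gamma)^2\le(1+r)(1+c)$. For $k\ge3$, the variance of $\zeta_k/(\Lambda\sqrt N)$ thus lies between $1-|\Gamma|$ and $1+|\Gamma|$. All other normalised means, variances and coefficients are bounded. Every subsequence of $F_N/\Lambda$ therefore has a further subsequence converging to a function of the kind in Lemma 3.

If the claim failed, there would be $n$, $\delta>0$, $\varrho_j\to1$ and $N_j\to\infty$ with $\mathbb P(\mathcal N_{\varrho_j}\ge n)\le1-\delta$ at size $N_j$. Take a limit function along this sequence. With probability greater than $1-\delta$, it has $n$ zeros in some fixed disc of radius less than one. Hurwitz's theorem gives a contradiction. ∎

### D. The three regimes

*(i)* Here $F_N\to1-mw-\gamma w^2$, which gives the positions with $\theta=1/w$. Both roots $\theta$ lie in the closed unit disc exactly when $|m|\le1-\gamma$ and $\gamma\ge-1$.

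At a simple root, linearising Eq. (5) gives the displacement

$$\delta\theta=\frac{\sum_k\zeta_k\theta^{2-k}}{\sqrt N\,(2\theta-m)}+o(\Lambda)$$

in probability. We multiply by $\sigma(1-\Gamma/\theta^2)$ and sum the variances (6). Since $(2\theta-m)^2=m^2+4\gamma$, this gives Eq. (7). The shift comes from $\mathbb E\zeta_3=\tau$.

*(ii)* Here $\mathrm{Var}\,\zeta_1/N\to0$ and $\mathrm{Var}\,\zeta_k/N\to\Lambda_0^2$ for $k\ge2$. This gives Eq. (8), to which Lemma 3 applies.

The function $F_N$ is real on the real axis, and $F_N(0)=1$. If $F_N(w_0)<0$, there is a zero in $(0,w_0)$, and hence a positive eigenvalue. The limiting probability of this event is the right side of Eq. (9).

*(iii)* If $\gamma_0\ne0$, the corollary shows that there are at most two outliers. Setting $w=y/\sqrt N$ in Eq. (5) gives, locally uniformly and in probability,

$$F_N=1-\gamma_0y^2-\frac1{\sqrt N}\Big[\Big(m+\frac{\zeta_1}{\sqrt N}\Big)y+\frac{\zeta_2}{N}y^2\Big]+o(N^{-1/2}).$$

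The two zeros satisfy

$$\frac1w=\pm\Big(\sqrt{N\gamma_0}+\frac{\zeta_2}{2N\sqrt{\gamma_0}}\Big)+\frac12\Big(m+\frac{\zeta_1}{\sqrt N}\Big)+o(1).$$

For $\gamma_0>0$, one eigenvalue tends to $+\infty$. For $\gamma_0<0$, the first bracket is imaginary, and $\mathrm{Var}\,\zeta_1/N\to r_0+c_0+2\gamma_0$. Taking $\varrho$ close enough to one that $\lambda(\varrho)<0$ gives Eq. (10).

If $\gamma_0=0$, then jointly

$$F_N/\Lambda\to-\sum_{k\ge2}g_kw^k,\qquad F_N(N^{-1/4}y)\to1-\sqrt{r_0c_0}\,g_2y^2.$$

The first limit gives the bounded outliers and shows that exactly two zeros approach the origin. The second places them at scale $N^{-1/4}$, and gives a positive eigenvalue when $g_2>0$.

### E. Latent traits: proof of Theorem 3

The operator $K^2$ has kernel $f(x)^TJh(y)$, so its rank is that of $J$. This confirms that $d=\dim\ker J$.

Let $V_f$ and $V_h$ have rows $f(\eta_i)^T/\sqrt N$ and $h(\eta_i)^T/\sqrt N$. Then $A=W+\sqrt NV_fV_h^T$. By Sylvester's identity, the outliers are the zeros of

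$$\det\big[1-w\sqrt NJ-w\,\Xi_N(w)\big],$$

where

$$\Xi_N=\sqrt N(V_h^TV_f-J)+\sqrt N\,V_h^T(T-1)V_f.$$

The central limit theorem and Proposition 1, applied to $[V_f,V_h]$, show that $\Xi_N$ converges in law to a Gaussian function $\Xi$.

Complete $L$ and $R$ to invertible matrices $[L_1,L]$ and $[R_1,R]$, and change bases accordingly. The term $\sqrt NJ$ then appears only in the upper left block, where $L_1^TJR_1$ is invertible. After division by $(-w\sqrt N)^{q-d}$ and a non-zero constant, the determinant converges on compact subsets of $0<|w|<1$ to

$$\det\big[L^TR-wL^T\Xi(w)R\big].$$

For $d=0$, this limit is the constant $1$.

For $d\ge1$, we have $\mathbb E\,h_0f_0^T=L^TJR=0$. The terms containing $\Gamma^k$ therefore drop out of the covariances in Proposition 1. Orthonormality of $h_0$ and $f_0$ gives

$$L^T\Xi R=H_0+\tau w^3\,\mathbb Eh_0\,\mathbb Ef_0^T+\sum_{k\ge1}w^kH_k,$$

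which is Eq. (15). Lemma 3 and Hurwitz's theorem complete the proof. ∎
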